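\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\Lzero}{\mathrm{L}^{0}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FG}{[\mathcal{R}_G]}
\newcommand{\FH}{[\mathcal{R}_H]}
\newcommand{\FGns}{[\mathcal{R}_G]^{\mathrm{ns}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
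\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}

\title{Polish full groups without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the orbit full group of every Borel action of a Polish group on a $\sigma$-finite space carries a natural Polish group topology. This removes the local compactness and local finiteness assumptions from a theorem of Hoareau. We then answer his question: for a measure-preserving action, orbital convergence in measure defines a Polish group topology exactly when the action has a continuous model with a locally finite measure. For such actions, ergodic orbit full groups are complete invariants of orbit equivalence, whatever the acting Polish groups. We end with two actions that have no such model. The first shows that the last result can fail without one. The second is a non-trivial measure-preserving action of a L\'evy group, which answers a question of Glasner, Tsirelson and Weiss.
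\end{abstract}

\tableofcontents

\section{Introduction}

Full groups go back to Dye (\cite{Dye59}, \cite{Dye63}), who showed that they encode the orbits of ergodic probability measure-preserving (pmp) actions of countable groups. Carderi and Le Ma\^itre attached a Polish full group to every Borel action of a Polish group on a probability space \cite{CLM}, and Hoareau recently carried part of their theory over to infinite measures \cite{Hoa}.

In this paper a \textbf{standard measure space} $(X,\lambda)$ is a standard Borel space with a non-zero atomless $\sigma$-finite measure, finite or infinite. We write $\Aut(X,\lambda)$ and $\Aut(X,[\lambda])$ for its groups of measure-preserving and of non-singular Borel bijections, modulo null sets.

\begin{defi}
Consider a Borel action of a Polish group $G$ on $(X,\lambda)$, with orbit equivalence relation $\RR_G$. Its \textbf{non-singular orbit full group} and its \textbf{orbit full group} are
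\[
\FGns=\{T\in\Aut(X,[\lambda])\mid Tx\in G\cdot x\text{ a.e.}\},\qquad \FG=\FGns\cap\Aut(X,\lambda).
\]
A \textbf{lift} of $T$ is a measurable map $f:X\to G$ with $Tx=f(x)\cdot x$ almost everywhere. On either group, the \textbf{topology of orbital convergence in measure} $\tau_m^o$ is the quotient of the topology of convergence in measure on the set of lifts of its elements.
\end{defi}

When $\lambda$ is finite, $(\FG,\tau_m^o)$ is a Polish group \cite[Thm.~3.17]{CLM}. For infinite $\lambda$, Hoareau obtained the same conclusion for continuous actions on Polish spaces where $\lambda$ is locally finite, and deduced it for measure-preserving actions of locally compact groups \cite[Thm.~5.5, Thm.~5.7]{Hoa}. He also gave an action of $\mathfrak S_\infty$ for which it fails \cite[Ex.~5.13]{Hoa}.

Our first result says that the group can always be made Polish. We call \textbf{orbital weak topology}, and denote by $\tau_w^o$, the topology generated by $\tau_m^o$ and the weak topology $\tau_w$.

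\begin{thmi}[see Thm.~\ref{thm: Polish}]\label{thmi: A}
For every Borel action of a Polish group $G$ on a standard measure space, $\FG$ and $\FGns$ are Polish groups for $\tau_w^o$. If the action preserves the measure and is essentially free, it defines a topological embedding of $G$ into $\FG$.
\end{thmi}

The proof is a short modification of the construction of \cite{CLM}. Under the hypotheses of Hoareau's theorems the topologies $\tau_w^o$ and $\tau_m^o$ agree on $\FG$ (Section~\ref{sec: olf}), so these theorems are recovered. When $\FG$ is ergodic, $\tau_w^o$ is its only Polish group topology, by \cite[Thm.~4.7]{CLM} and \cite[Thm.~6.4]{Hoa}.

The harder problem is to decide when $\tau_m^o$ itself is Polish. A \textbf{continuous Polish model} of a measure-preserving action is a continuous measure-preserving action on a Polish space with a locally finite measure, which is spatially isomorphic to the given one. Here a spatial isomorphism is an equivariant measure-preserving Borel bijection between invariant conull Borel sets. The introduction of \cite{Hoa} ends by asking whether $(\FG,\tau_m^o)$ is a Polish group if and only if such a model exists. We prove this, and give an intrinsic criterion as well.

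\begin{defi}\label{defi: olf}
A Borel set $A\subseteq X$ is \textbf{bounded} if $\lambda(V\cdot A)<\infty$ for some open neighbourhood $V$ of the identity of $G$. The measure $\lambda$ is \textbf{orbitally locally finite} if some countable union of bounded sets is conull.
\end{defi}

\begin{thmi}[see Thm.~\ref{thm: characterisation}]\label{thmi: B}
For a measure-preserving Borel action of a Polish group $G$ on a standard measure space $(X,\lambda)$, the following are equivalent:
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item $(\FG,\tau_m^o)$ is a Polish group;
\item $(\FG,\tau_m^o)$ is a topological group;
\item $(\FG,\tau_m^o)$ is not meager in itself;
\item $\tau_m^o$ refines $\tau_w$ on $\FG$;
\item $\lambda$ is orbitally locally finite;
\item the action has a continuous Polish model.
\end{enumerate}
\end{thmi}

No ergodicity is assumed. The main difficulty is to build elements of $\FG$ from the sole fact that the sets $V\cdot A$ are large. Such a set is an uncountable union of translates of $A$, and can be much larger than any countable union of them. We use Kellerer's duality theorem to find a coupling that moves points only slightly, and we then turn this coupling into a bijection.

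The same method recovers the orbits from the full group. As in \cite{Hoa}, an \textbf{orbit equivalence} between $\RR_G$ and $\RR_H$ is a Borel bijection $S$ of a conull Borel set $X_1$ which multiplies $\lambda$ by a constant and sends $\RR_G\cap X_1^2$ onto $\RR_H\cap X_1^2$.

\begin{thmi}[see Thm.~\ref{thm: OE}]\label{thmi: C}
Consider measure-preserving Borel actions of two Polish groups $G$ and $H$ on a standard measure space. Assume that both satisfy the conditions of Theorem~\ref{thmi: B} and have ergodic orbit full groups. Then every group isomorphism $\FG\to\FH$ is the conjugation by an orbit equivalence.
\end{thmi}

This was known for locally compact groups (\cite[Thm.~3.26]{CLM}, \cite[Thm.~5.23]{Hoa}). Finite measures are orbitally locally finite, so Theorem~\ref{thmi: C} covers all ergodic pmp actions of Polish groups. To our knowledge this case is already new. For infinite measures, the conditions of Theorem~\ref{thmi: B} cannot be dropped.

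\begin{thmi}[see Thm.~\ref{thm: counterexample}]\label{thmi: D}
There are ergodic infinite measure-preserving actions of a Polish group $G$ and of a countable group $\Delta$ on the same space which are not orbit equivalent, although $\FG=[\RR_\Delta]$.
\end{thmi}

The group $G$ is built from continuous functions which, like the Cantor staircase, take rational values almost everywhere. This construction has a second use. Glasner, Tsirelson and Weiss proved that Borel pmp actions of L\'evy groups are trivial, and asked whether a L\'evy group can have a non-trivial non-singular Borel action \cite[Question~1.2]{GTW}. Triviality was extended to measure-preserving actions with a continuous Polish model by Avraham-Re'em and Roy \cite{ARR}, and by Hoareau and Le Ma\^itre \cite{HLM}. Avraham-Re'em and Peterzil then gave a negative answer for most of the classical L\'evy groups \cite{ARP}. In general the answer is positive.

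\begin{thmi}[see Thm.~\ref{thm: Levy}]\label{thmi: E}
There is an abelian Polish L\'evy group acting continuously on a Polish space, with no global fixed point, and preserving an infinite atomless $\sigma$-finite measure.
\end{thmi}

The two actions of Theorem~\ref{thmi: D} have different non-singular orbit full groups, which suggests the following problem.

\begin{question}
For ergodic non-singular Borel actions of Polish groups, does the abstract group $\FGns$ determine $\RR_G$ up to non-singular isomorphism between conull sets?
\end{question}

\section{Prerequisites}

Throughout, $G$ is a Polish group with identity $e$, acting in a Borel manner on a standard measure space $(X,\lambda)$, and $\mu$ is a probability measure equivalent to $\lambda$. We freely use the measurability of analytic sets, Lusin's separation theorem, and the theorems of Lusin--Suslin, Lusin--Novikov and Jankov--von Neumann \cite[21.10, 14.7, 15.2, 18.10, 18.1]{Kec}.

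\subsection{Borel actions and the orbit metric}

A Polish topology on $X$ is \textbf{admissible} if it induces the Borel structure of $X$ and makes the action continuous. For $C\subseteq X$ Borel and $W\subseteq G$ non-empty and open, the \textbf{Vaught transform} $C^{\triangle W}$ is the set of $x$ such that $\{g\in W\mid gx\in C\}$ is non-meager.

\begin{thm}[{Becker--Kechris \cite[Sec.~5.1, 5.2]{BK}, see also \cite{Hjo}}]\label{thm: BK}
Admissible topologies exist. Given countably many Vaught transforms of Borel sets, there is an admissible topology in which all of them are open.
\end{thm}

We fix an admissible topology on $X$. In particular the stabilizers $G_x$ are closed. We also fix a compatible right-invariant metric $d_G\leqslant1$ on $G$, and put $|g|=d_G(g,e)$ and $V_r=\{g\in G: |g|<r\}$. Then $V_r\inv=V_r$ and $V_rV_s\subseteq V_{r+s}$. The formula
\[
\rho(x,y)\coloneqq\inf\{|g| : gx=y\}
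\]
defines a metric on each orbit, and $\rho(x,y)<r$ if and only if $y\in V_rx$. The sets $\{\rho<r\}$ are analytic. The following standard lemma (compare \cite[Sec.~7.1]{BK}) lets us treat them as Borel sets.

\begin{lem}\label{lem: Borel}
There is a conull Borel set $X_0\subseteq X$ such that $\{(x,y)\in X_0\times X\mid y\in Wx\}$ is Borel for every open set $W\subseteq G$.
\end{lem}

\begin{proof}
For $O\subseteq G$ open, the set $\{x\mid G_x\cap O\neq\emptyset\}$ is analytic. So $x\mapsto G_x$ is a $\lambda$-measurable map into the Effros Borel space of $G$, and it is Borel on some conull Borel set $X_0$. Then $(x,g)\mapsto gG_x$ is Borel on $X_0\times G$. Let $s$ be a Borel map selecting a point in each non-empty closed subset of $G$ \cite[12.13]{Kec}. The map $(x,g)\mapsto(x,gx)$ sends the Borel set
\[
\{(x,g)\in X_0\times G\mid s(gG_x)=g\text{ and }gG_x\cap W\neq\emptyset\}
\]
bijectively onto the set in the statement, and the Lusin--Suslin theorem applies.
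\end{proof}

A \textbf{partial isomorphism} is a measure-preserving Borel bijection $\phi$ between two Borel subsets of $X$. It is \textbf{$r$-small} if $\phi(x)\in V_rx$ for all $x\in\dom\phi$. When $\dom\phi$ and $\rng\phi$ are disjoint, the \textbf{involution associated with $\phi$} is equal to $\phi$ on $\dom\phi$, to $\phi\inv$ on $\rng\phi$, and to the identity elsewhere. If $\phi$ moves a non-null set of points, then some non-null Borel set $C\subseteq\dom\phi$ is disjoint from $\phi(C)$. Indeed, one can take $C=\{x\in O\cap\dom\phi\mid\phi(x)\notin O\}$ for a suitable $O$ in a countable basis of $X$.

\subsection{The weak topology and spaces of measurable maps}

In the \textbf{weak topology} $\tau_w$ of $\Aut(X,[\lambda])$, we have $T_n\to T$ when $T_{n*}\nu\to T_*\nu$ in total variation for every finite measure $\nu\ll\lambda$. This is the strong operator topology coming from $\mathrm L^1(X,\lambda)$, and it is a Polish group topology. The subgroup $\Aut(X,\lambda)$ is closed, and in it $T_n\to T$ if and only if $\lambda(T_nA\triangle TA)\to0$ for every $A$ of finite measure (see \textit{e.g.} \cite{CK}).

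For a Polish space $Z$ with a compatible metric $d\leqslant 1$, let $\Lzero(X,\lambda,Z)$ be the space of measurable maps $X\to Z$ modulo null sets. The metric $\tilde d(f,f')=\int d(f(x),f'(x))\,d\mu(x)$ induces the topology of convergence in measure. This topology is Polish and depends neither on $d$ nor on $\mu$. If $Z$ is a Polish group, then so is $\Lzero(X,\lambda,Z)$ \cite[Prop.~6, Prop.~7]{Moo}.

\begin{lem}\label{lem: composition}
The map $(f,T)\mapsto f\circ T$ from $\Lzero(X,\lambda,Z)\times\Aut(X,[\lambda])$ to $\Lzero(X,\lambda,Z)$ is continuous.
\end{lem}

\begin{proof}
Let $f_n\to f$ and $T_n\to T$. For a Borel set $B$ and $\nu=\mu_{\restriction T\inv B}$, we have
\[
\mu(T\inv B\setminus T_n\inv B)=T_{n*}\nu(X\setminus B)\longrightarrow T_*\nu(X\setminus B)=0.
\]
Hence $\mu(\{h\circ T_n\neq h\circ T\})\to0$ for every Borel map $h:X\to Z$ with finite range. Moreover
\[
\tilde d(f_n\circ T_n,f\circ T)\leqslant\int d(f_n,h)\,dT_{n*}\mu+\mu(\{h\circ T_n\neq h\circ T\})+\int d(h,f)\,dT_*\mu .
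\]
The right-hand side tends to $2\int d(h,f)\,dT_*\mu$, which is arbitrarily small for a suitable $h$.
\end{proof}

\section{A Polish structure on every orbit full group}

For $S,T\in\FGns$ we set
\[
d_o(S,T)\coloneqq\int_X\rho(Sx,Tx)\,d\mu(x).
\]
This is the metric of \cite[Prop.~3.19]{CLM}. We check that it induces $\tau_m^o$ even when this topology is not Polish.

\begin{lem}\label{lem: lifts}
Every element of $\FGns$ has a lift. If $f$ is a lift of $T\in\FGns$, then for all $S\in\FGns$,
\[
d_o(S,T)=\inf\{\tilde d_G(f',f)\mid f'\text{ is a lift of }S\}.
\]
The metric $d_o$ induces $\tau_m^o$ on $\FGns$ and on $\FG$, and right translations are $\tau_m^o$-homeomorphisms.
\end{lem}

\begin{proof}
Fix $S,T$ and $\varepsilon>0$. The function $x\mapsto\rho(Sx,Tx)$ is defined and Borel on a conull Borel set. The Jankov--von Neumann theorem thus gives a measurable $h:X\to G$ such that $h(x)\cdot Tx=Sx$ and $|h(x)|<\rho(Sx,Tx)+\varepsilon$ almost everywhere. For $T=\id_X$, this is a lift of $S$. In general $hf$ is a lift of $S$, and $\tilde d_G(hf,f)\leqslant d_o(S,T)+\varepsilon$. Conversely, $\rho(Sx,Tx)\leqslant|f'(x)f(x)\inv|=d_G(f'(x),f(x))$ almost everywhere, for any lift $f'$ of $S$.

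This proves the formula. It shows that, for either group, the map sending a lift to the bijection it defines is continuous and open for $d_o$. It is therefore a quotient map. Finally, $d_o(SU,TU)=\int\rho(Sx,Tx)\,dU_*\mu(x)$, where $\rho\leqslant1$ and $U_*\mu$ is equivalent to $\mu$. So right translations are continuous.
\end{proof}

In \cite{CLM} and \cite{Hoa}, the lifts are viewed as a subset of $\Lzero(X,\lambda,G)$. We keep the bijection as a second coordinate, and the lifts become a closed subgroup of a semidirect product.

\begin{thm}\label{thm: Polish}
The group $(\FGns,\tau_w^o)$ is a Polish group, and $\FG$ is a closed subgroup. If the action is measure-preserving and essentially free, the natural map $G\to(\FG,\tau_w^o)$ is a topological embedding.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: composition}, the space $\Lzero(X,\lambda,G)\times\Aut(X,[\lambda])$ is a Polish group for the operations
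\[
(f,T)(f',T')=\big((f\circ T')f',\,TT'\big),\qquad (f,T)\inv=\big((f\circ T\inv)\inv,\,T\inv\big),
\]
where $G$-valued maps are multiplied and inverted pointwise. The set
\[
P\coloneqq\{(f,T)\mid f\text{ is a lift of }T\}
\]
is a subgroup. It is the set where the two maps $(f,T)\mapsto(x\mapsto f(x)x)$ and $(f,T)\mapsto\id_X\circ T$, with values in $\Lzero(X,\lambda,X)$, agree. The first map is continuous because the action is, as one sees by passing to subsequences that converge almost everywhere. The second is continuous by Lemma~\ref{lem: composition}. So $P$ is closed, and is a Polish group.

The second projection $q:P\to(\FGns,\tau_w^o)$ is a homomorphism, and Lemma~\ref{lem: lifts} shows that it is surjective and continuous. Let $(f,T)\in P$, let $r>0$ and let $O$ be a weak neighbourhood of $T$. By the same lemma,
\[
q\big(\{(f',S)\in P\mid \tilde d_G(f',f)<r,\ S\in O\}\big)=\{S\in\FGns\cap O\mid d_o(S,T)<r\}.
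\]
Hence $q$ is open, and it identifies $(\FGns,\tau_w^o)$ with $P/\ker q$. The quotient of a Polish group by a closed normal subgroup is a Polish group \cite[Prop.~1.2.3]{BK}. The subgroup $\FG$ is closed because $\Aut(X,\lambda)$ is weakly closed.

If the action preserves $\lambda$, the homomorphism $G\to(\Aut(X,\lambda),\tau_w)$ is Borel by Fubini's theorem, hence continuous \cite[9.10]{Kec}. If the action is also essentially free, this homomorphism is isometric from $d_G$ to $d_o$. The last assertion follows.
\end{proof}

\section{Couplings and partial isomorphisms}

This section does not involve the action. All measures live on standard Borel spaces. An \textbf{isomorphism} of measure spaces is a Borel map which restricts to a measure-preserving bijection between conull Borel sets.

Given $(Y,\nu)$, a set $E\subseteq Y\times Y$ is \textbf{marginally null} if $E\subseteq(N\times Y)\cup(Y\times N)$ for some null Borel set $N$. A countable union of marginally null sets is marginally null.

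\begin{thm}[{Kellerer \cite{Kel}, see \cite[Prop.~2.1]{BGMS}}]\label{thm: Kellerer}
Let $\nu$ be a finite measure on $Y$, and let $E\subseteq Y\times Y$ be a Borel set which is not marginally null. Then $\pi(E)>0$ for some measure $\pi$ on $Y\times Y$ whose two marginals are equal to $\nu$.
\end{thm}

The measure $\pi$ need not live on the graph of a bijection. We remedy this by moving points inside the fibres of a map of the following kind.

\begin{defi}
A Borel map $p$ from $(Y,\nu)$ to a standard Borel space is \textbf{diffuse} if every Borel set on which $p$ is injective is null.
\end{defi}

Restrictions of diffuse maps are diffuse. If $p$ is diffuse and $\chi$ is a Borel map with countable range, then $(p,\chi)$ is diffuse.

\begin{lem}[Rokhlin \cite{Rok}]\label{lem: Rokhlin}
Let $\nu$ be a non-zero finite measure on $Y$ and let $p:Y\to Z$ be diffuse. There is an isomorphism $\iota:(Z\times[0,1),\,p_*\nu\otimes\Leb)\to(Y,\nu)$ such that $p(\iota(z,t))=z$ almost everywhere.
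\end{lem}

\begin{proof}
Let $(\nu_z)$ be the disintegration of $\nu$ over $p$ into probability measures. The map $p$ is countable-to-one on the Borel set $\{y\mid\nu_{p(y)}(\{y\})>0\}$. By the Lusin--Novikov theorem, this set is a countable union of Borel sets on which $p$ is injective, so it is null. Thus almost every $\nu_z$ is atomless. View $Y$ as a Borel subset of $\R$. Then $y\mapsto\big(p(y),\nu_{p(y)}((-\infty,y])\big)$ is, up to null sets, the inverse of the required isomorphism.
\end{proof}

The next proof combines Theorem~\ref{thm: Kellerer} with the classical device of realising a coupling by means of an independent uniform variable.

\begin{prop}\label{prop: matching}
Let $Y\subseteq X$ be Borel, let $p:Y\to Z$ be diffuse, and let $E\subseteq Y\times Y$ be a Borel set which is not marginally null. There is a partial isomorphism $\phi$ between non-null subsets of $Y$ with the following property: for every $x\in\dom\phi$, some $(x',y')\in E$ satisfies $p(x')=p(x)$ and $p(y')=p(\phi(x))$.
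\end{prop}

\begin{proof}
Write $Y$ as an increasing union of sets $Y_n$ of finite measure. Some $E\cap Y_n^2$ is not marginally null, so we may assume that $\nu=\lambda_{\restriction Y}$ is finite. Take $\pi$ from Theorem~\ref{thm: Kellerer}, and put $\sigma=(p\times p)_*\pi$. The analytic set $(p\times p)(E)$ has $\sigma$-measure at least $\pi(E)$, so it contains a Borel set $F$ with $\sigma(F)>0$.

Endow $W=Z\times Z\times[0,1)$ with $\sigma\otimes\Leb$. The two coordinate maps $z_1,z_2:W\to Z$ are diffuse by Fubini's theorem, and both send this measure to $p_*\nu$. Applying Lemma~\ref{lem: Rokhlin} to $p$, $z_1$ and $z_2$, we get isomorphisms $\psi_1,\psi_2:W\to Y$ with $p\circ\psi_i=z_i$ almost everywhere. Let $W_0$ be a conull Borel set on which these equalities hold and both $\psi_i$ are injective. Set $\phi(\psi_1(w))=\psi_2(w)$ for $w\in W_0\cap(F\times[0,1))$. This is a partial isomorphism whose domain has measure $\sigma(F)$, and $(p(x),p(\phi(x)))\in F$ for all $x\in\dom\phi$.
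\end{proof}

\section{Orbital convergence in measure and locally finite models}

\subsection{Orbital local finiteness}\label{sec: olf}

Finite unions and Borel subsets of bounded sets (Definition~\ref{defi: olf}) are bounded. We first relate these sets to topologies on $X$. For locally compact groups, the idea of obtaining local finiteness from a strong form of the Becker--Kechris theorem is due to Avraham-Re'em (see \cite{HLM}).

\begin{prop}\label{prop: models}
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item The measure $\lambda$ is locally finite for some admissible topology if and only if $X$ is a countable union of bounded sets.
\item A measure-preserving action has a continuous Polish model if and only if $\lambda$ is orbitally locally finite.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\lambda$ is locally finite for an admissible topology. Each point lies in an open set $O$ of finite measure. By continuity, it has an open neighbourhood $O'$ with $V_rO'\subseteq O$ for some $r>0$. Countably many of these bounded sets $O'$ cover $X$. This is the direct implication of \textit{(1)}. That of \textit{(2)} follows, since the preimage of a bounded set under a spatial isomorphism is bounded.

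Now let $A$ be bounded. Choose $r>0$ and a Borel set $B\supseteq V_{2r}A$ of finite measure. The analytic sets $V_rA$ and $V_r(X\setminus B)$ are disjoint, so some Borel set $C$ contains the first and misses the second. Then $A\subseteq C^{\triangle V_r}\subseteq B$.

Given bounded sets $(A_n)_{n\in\N}$, Theorem~\ref{thm: BK} therefore yields an admissible topology in which each $A_n$ lies in an open set of finite measure. This finishes the proof of \textit{(1)}. For \textit{(2)}, take $\bigcup_nA_n$ conull, and let $Y$ be the union of all open sets of finite measure. It is open, hence Polish, and it is conull. It is invariant since $G$ acts by measure-preserving homeomorphisms. The restriction of the action to $Y$ is the desired model.
\end{proof}

The next proposition does not require $\lambda$ to be invariant. It adapts the regularity argument of \cite[Prop.~2.9]{CLM}.

\begin{prop}\label{prop: sufficiency}
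If $\lambda$ is orbitally locally finite, then $\tau_m^o$ refines $\tau_w$ on $\FG$.
\end{prop}

\begin{proof}
Right translations are homeomorphisms for both topologies. It is thus enough to take $T_n\in\FG$ with $d_o(T_n,\id_X)\to0$, and to prove that $\lambda(T_nK\setminus K)\to0$ for every $K$ of finite measure. By hypothesis and inner regularity, every set of finite measure can be approximated in measure by compact bounded sets. So we may assume that $K$ is compact and bounded.

Since $K$ is closed and the action is continuous, $\bigcap_{r>0}V_rK=K$. Since $K$ is bounded, it follows that $\lambda(V_rK\setminus K)\to0$ as $r\to0$. As $T_n$ preserves $\lambda$,
\[
\lambda(T_nK\setminus K)\leqslant\lambda(V_rK\setminus K)+\lambda(\{x\in K\mid\rho(x,T_nx)\geqslant r\}).
\]
For fixed $r$ the last term tends to $0$, because $\lambda_{\restriction K}$ is finite and absolutely continuous with respect to $\mu$.
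\end{proof}

\subsection{Escaping sets}

From here to the end of Section~\ref{sec: OE}, the $G$-action preserves $\lambda$ unless stated otherwise, and $\Gamma$ is a countable dense subgroup of $G$. The following is an orbital version of the behaviour exhibited in \cite[Prop.~5.11]{Hoa}.

\begin{defi}
A Borel set $A$ is \textbf{escaping} if for every non-null Borel set $B\subseteq A$, every Borel set $F$ of finite measure and every $r>0$, there is an $r$-small partial isomorphism whose domain is a non-null subset of $B$ and whose range is disjoint from $F$.
\end{defi}

\begin{lem}\label{lem: escaping}
Let $A$ be an escaping set.
\begin{enumerate}[(1)]\setlength\itemsep{0em}
\item For every $S\in\FG$, the set $SA$ is escaping.
\item Let $F\supseteq A$ have finite measure and let $r>0$. There is an involution $U\in\FG$ with $d_o(U,\id_X)\leqslant r$ such that, up to null sets, $UA\cap F=\emptyset$ and the support of $U$ is $A\sqcup UA$.
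\end{enumerate}
\end{lem}

\begin{proof}
\textit{(1)} Fix a non-null $B\subseteq SA$, a set $F$ of finite measure and $r>0$. Almost every $y\in B$ satisfies $y=gS\inv y$ for some $g\in G$, and then $\gamma S\inv y\in V_ry$ for any $\gamma\in\Gamma\cap V_rg$. So there are $\gamma\in\Gamma$ and a non-null Borel set $B'\subseteq B$ on which $\gamma S\inv$ is $r$-small. Choose $s>0$ with $\gamma V_s\gamma\inv\subseteq V_r$. Let $\phi$ be an $s$-small partial isomorphism with non-null domain in $S\inv B'$ and with range disjoint from $\gamma\inv F$. Then
\[
\gamma\phi S\inv=(\gamma\phi\gamma\inv)(\gamma S\inv)
\]
is $2r$-small, its domain is a non-null subset of $B$, and its range is disjoint from $F$.

\textit{(2)} Take a maximal family of $r$-small partial isomorphisms with pairwise disjoint non-null domains in $A$ and pairwise disjoint ranges in $X\setminus F$. The family is countable, so its union $\phi$ is an $r$-small partial isomorphism. The set $F\cup\rng\phi$ has finite measure. As $A$ is escaping, maximality forces $A\setminus\dom\phi$ to be null. Let $U$ be the involution associated with $\phi$.
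\end{proof}

\begin{prop}\label{prop: bad topology}
If there is a non-null escaping set, then $(\FG,\tau_m^o)$ is not a topological group, and it is meager in itself.
\end{prop}

\begin{proof}
Passing to a subset, we fix an escaping set $A$ with $0<\lambda(A)<\infty$.

Lemma~\ref{lem: escaping} gives an involution $U_0\in\FG$ whose support $F$ contains $A$ and has finite measure. It then gives $U_n\in\FG$, for $n\geqslant1$, with $d_o(U_n,\id_X)\leqslant1/n$ and $U_nA\cap F=\emptyset$. On $A$ we have $U_0U_n=U_n$, so
\[
d_o(U_0U_n,U_0)\geqslant\int_A\rho(U_nx,U_0x)\,d\mu(x)\geqslant\int_A\rho(x,U_0x)\,d\mu(x)-\frac1n.
\]
The last integral is positive. Thus left multiplication by $U_0$ is not continuous.

For the second assertion we run Pettis' argument with right translations only. Suppose that $(\FG,\tau_m^o)$ is not meager in itself. This space is metrizable, and separable by Theorem~\ref{thm: Polish}. So countably many right translates of any non-empty open set cover it, and no such open set is meager. Put
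\[
\mathcal N\coloneqq\{T\in\FG\mid\lambda(TA\triangle A)<\lambda(A)\}.
\]
This is a non-empty open subset of the Polish group $(\FG,\tau_w^o)$, so countably many of its right translates cover $\FG$. It is $\tau_m^o$-Borel, by the Lusin--Suslin theorem applied to the inclusion of $(\FG,\tau_w^o)$ into the completion of $(\FG,d_o)$. Hence, for $\tau_m^o$, the set $\mathcal N$ is comeager in some non-empty open set $\mathcal O$.

Pick $S\in\mathcal O$. By Lemma~\ref{lem: escaping}, the set $SA$ is escaping, and the neighbourhood $\mathcal OS\inv$ of $\id_X$ contains some $U$ such that $USA\cap SA$ is null. The open set $\mathcal OS\inv\cap\mathcal OS\inv U$ contains $U$, and both $\mathcal NS\inv$ and $\mathcal NS\inv U$ are comeager in it. So $T_1S\inv=T_2S\inv U$ for some $T_1,T_2\in\mathcal N$. Then $US=ST_2\inv T_1$, and we reach the contradiction
\[
2\lambda(A)=\lambda(USA\triangle SA)=\lambda(T_1A\triangle T_2A)<2\lambda(A).\qedhere
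\]
\end{proof}

\subsection{Actions without escaping sets}

For $n\geqslant1$, let $D_n$ be the closed set of points fixed by every element of $V_{1/n}$. Put
\[
X_c\coloneqq\bigcup_nD_n,\qquad X_u\coloneqq X\setminus X_c.
\]
The set $X_c$ consists of the points with open stabilizer. By the Baire category theorem, these are the points with countable orbit. So $X_c$ and $X_u$ are invariant Borel sets.

For $x\in X_c$ we have $Gx=\Gamma x$. For $x\in X_u$ and $s>0$, the set $(\Gamma\cap V_s)x$ is infinite. Indeed it is dense in $V_sx$, so otherwise $V_sx$ would be finite and $Gx=\Gamma V_sx$ would be countable.

We now construct the diffuse maps needed in Proposition~\ref{prop: matching}. The claim below plays the role of the small involutions in the proof of \cite[Thm.~4.4]{CLM}. That proof uses outer regularity of the measure, which is not available here.

\begin{prop}\label{prop: diffuse}
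Assume that every escaping set is null. For every $\varepsilon>0$, there is a diffuse map $p:X_u\to X_u$ such that $p(x)\in V_\varepsilon x$ for all $x\in X_u$.
\end{prop}

\begin{proof}
We first show that sets can be folded in half by small moves.

\begin{claim}
Let $A\subseteq X_u$ be a Borel set of finite measure and let $r>0$. There are a Borel set $A^*\subseteq A$ with $\lambda(A^*)=\lambda(A)/2$ and a Borel map $c:X\to\Gamma\cap V_r$ such that $c(x)x\in A^*$ for almost all $x\in A$.
\end{claim}

\noindent\textbf{Proof of Claim}:
Take a maximal family of pairs $(C_j,h_j)$, with $C_j$ a non-null Borel set and $h_j\in\Gamma\cap V_r$, such that the sets $C_j$ and $h_jC_j$ are all pairwise disjoint and contained in $A$. This family is countable. Let $B=A\setminus\bigcup_j(C_j\cup h_jC_j)$. If $B$ is null, we are done: put $A^*=\bigcup_jh_jC_j$, and let $c=h_j$ on $C_j$ and $c=e$ elsewhere.

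By maximality, the set $\{x\in B\mid\gamma x\in B\setminus\{x\}\}$ is null for each $\gamma\in\Gamma\cap V_r$. After removing a null set from $B$, we therefore have
\begin{equation}\label{eq: lacunary}\tag{$*$}
(\Gamma\cap V_r)x\cap B=\{x\}\quad\text{for all }x\in B.
\end{equation}
We prove that $B$ is escaping, and hence null. Fix a non-null Borel set $B'\subseteq B$, a set $F$ of finite measure and $0<s\leqslant r/2$. Enumerate $\Gamma\cap V_s$ as $(\gamma_i)_{i\in\N}$, and let
\[
B_i=\{x\in B'\mid\gamma_ix\neq\gamma_jx\text{ for all }j<i\}.
\]
Since $B'\subseteq X_u$, every point of $B'$ lies in infinitely many $B_i$. So $\sum_i\lambda(B_i)=\infty$. The sets $\gamma_iB_i$ are pairwise disjoint: if $\gamma_ix=\gamma_jy$ with $x\in B_i$ and $y\in B_j$, then $x=y$ by \eqref{eq: lacunary}, and so $i=j$. Their union thus has infinite measure, and some $\gamma_iB_i\setminus F$ is non-null. The restriction of $\gamma_i$ to $B_i\setminus\gamma_i\inv F$ is the required $s$-small partial isomorphism.\hfill$\diamondsuit$

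\medskip
By $\sigma$-finiteness, it suffices to construct $p$ on a Borel set $A\subseteq X_u$ of finite measure. Let $\delta$ be a complete compatible metric on $G$. We define by induction Borel sets $A_n$ of measure $2^{-n}\lambda(A)$ and Borel maps $g_n:A\to\Gamma$, such that $p_n(x)\coloneqq g_n(x)x$ belongs to $A_n$ for almost all $x\in A$.

Start with $A_0=A$ and $g_0=e$. Given $A_n$ and $g_n$, choose a finite set $Q_n\subseteq\Gamma$ with $\lambda(\{x\in A\mid g_n(x)\notin Q_n\})<2^{-n}$. Then choose $0<r_n\leqslant2^{-n-2}\varepsilon$ such that
\[
\delta(hg,g)<2^{-n}\quad\text{for all }h\in V_{r_n}\text{ and }g\in Q_n.
\]
The claim, applied to $A_n$ and $r_n$, gives a set $A_{n+1}\coloneqq A_n^*$ and a map $c_n$. Put
\[
g_{n+1}(x)\coloneqq c_n(p_n(x))\,g_n(x),\qquad\text{so that}\qquad p_{n+1}(x)=c_n(p_n(x))\cdot p_n(x).
\]
The map $p_n$ is piecewise given by elements of $\Gamma$, so preimages of null sets under $p_n$ are null. Hence $p_{n+1}(x)\in A_{n+1}$ for almost all $x\in A$.

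By the Borel--Cantelli lemma, $(g_n(x))$ is $\delta$-Cauchy for all $x$ in a conull Borel subset $A'$ of $A$. Its limit $g(x)$ satisfies $|g(x)|\leqslant\sum_nr_n<\varepsilon$. Define $p(x)=g(x)x=\lim_np_n(x)$ on $A'$, and $p(x)=x$ on $A\setminus A'$.

It remains to see that $p$ is diffuse. Suppose that it is injective on a Borel set $B\subseteq A'$. For $x,y\in A'$, the equality $p_n(x)=p_n(y)$ implies $p_m(x)=p_m(y)$ for all $m\geqslant n$, and so $p(x)=p(y)$. Hence each $p_n$ is injective on $B$. Being piecewise given by elements of $\Gamma$, it restricts to a partial isomorphism on $B$. Thus $\lambda(B)=\lambda(p_n(B))\leqslant\lambda(A_n)=2^{-n}\lambda(A)$ for all $n$, and $B$ is null.
\end{proof}

\begin{prop}\label{prop: necessity}
If every escaping set is null, then $\lambda$ is orbitally locally finite.
\end{prop}

\begin{proof}
Borel subsets of $D_n$ of finite measure are bounded, so $X_c$ is a countable union of bounded sets. Among the countable unions of bounded sets that contain $X_c$, choose one of maximal $\mu$-measure, and let $A\subseteq X_u$ be its complement. Every bounded subset of $A$ is null. It suffices to prove that $A$ is escaping.

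Fix a non-null Borel set $B\subseteq A$, a Borel set $F$ of finite measure and $r>0$. With $X_0$ as in Lemma~\ref{lem: Borel}, consider the Borel set
\[
E\coloneqq\{(x,y)\mid x\in B\cap X_0,\ y\in V_rx\setminus F\}\subseteq X_u\times X_u.
\]
It is not marginally null. Otherwise there would be a null Borel set $N$ with
\[
V_r\big((B\cap X_0)\setminus N\big)\subseteq F\cup N,
\]
and $(B\cap X_0)\setminus N$ would be a non-null bounded subset of $A$.

Let $p$ be given by Proposition~\ref{prop: diffuse} with $\varepsilon=r$. Apply Proposition~\ref{prop: matching} to $E$ and to the diffuse map $(p,\mathbf 1_B,\mathbf 1_F)$, and let $\phi$ be the resulting partial isomorphism. Take $x\in\dom\phi$ and a corresponding pair $(x',y')\in E$. Since $x'\in B$ and $y'\notin F$, we have $x\in B$ and $\phi(x)\notin F$. Two points with the same image under $p$ lie in the same orbit, at distance less than $2r$. Hence
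\[
\rho(x,\phi(x))\leqslant\rho(x,x')+\rho(x',y')+\rho(y',\phi(x))<5r.
\]
As $r$ is arbitrary, $A$ is escaping.
\end{proof}

\begin{thm}\label{thm: characterisation}
For a measure-preserving Borel action of a Polish group on a standard measure space, conditions \textit{(1)} to \textit{(6)} of Theorem~\ref{thmi: B} are equivalent to one another, and to the following one:
\begin{enumerate}
\item[(7)] every escaping set is null.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop: models} gives \textit{(5)}$\iff$\textit{(6)}, and Proposition~\ref{prop: sufficiency} gives \textit{(5)}$\implies$\textit{(4)}. Under \textit{(4)} we have $\tau_m^o=\tau_w^o$ on $\FG$, so \textit{(1)} holds by Theorem~\ref{thm: Polish}. Condition \textit{(1)} implies \textit{(2)} and \textit{(3)}, and each of these implies \textit{(7)} by Proposition~\ref{prop: bad topology}. Finally, \textit{(7)}$\implies$\textit{(5)} is Proposition~\ref{prop: necessity}.
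\end{proof}

\begin{rem}
The implication \textit{(5)}$\implies$\textit{(1)} holds for all Borel actions, but its converse can fail when $\lambda$ is not invariant. Let $\R/\Z$ act on the second coordinate of $[0,1]\times\R/\Z$, and take $\lambda=\sum_n2^n\Leb\otimes\delta_{u_n}$, where $(u_n)$ is an injective dense sequence. The orbit full group is trivial, and yet every bounded set is null.
\end{rem}

\section{Recovering the orbits from the full group}\label{sec: OE}

The following was proved for locally compact $G$ and $H$ in \cite[Prop.~3.28]{CLM}, see also \cite[Prop.~5.21]{Hoa}.

\begin{prop}\label{prop: inclusion}
Assume that the $G$-action preserves $\lambda$ and that $\lambda$ is orbitally locally finite for it. Let $H$ be a Polish group with a Borel action on $X$ such that $\FG\subseteq\FH$. Then $\RR_G\cap(X_1\times X_1)\subseteq\RR_H$ for some conull Borel set $X_1$.
\end{prop}

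\begin{proof}
Let $X_0$ satisfy Lemma~\ref{lem: Borel} for both actions. The sets $X_c$ and $X_u$ refer to the $G$-action. They are $G$-invariant, so we can treat them separately. Each $\gamma\in\Gamma$ defines an element of $\FG\subseteq\FH$, so $Gx=\Gamma x\subseteq Hx$ for almost all $x\in X_c$. We turn to $X_u$, which we may assume to be non-null.

By Theorem~\ref{thm: characterisation} and Proposition~\ref{prop: diffuse}, there is a diffuse map $p:X_u\to X_u$ with $p(x)\in Gx$ for all $x$. Partition $X_u\cap X_0$ into countably many Borel sets $Y_k$ of finite positive measure. Let $\iota_k:X_u\times[0,1)\to Y_k$ be given by Lemma~\ref{lem: Rokhlin} for $p_{\restriction Y_k}$. For $t\in[0,1)$, the map
\[
\iota_k(z,s)\longmapsto\iota_k(z,\,s+t\bmod1),
\]
extended by the identity outside $Y_k$, is an element of $\Aut(X,\lambda)$. It leaves $p$ invariant, so it belongs to $\FG$, and hence to $\FH$. The set $\RR_H\cap(X_0\times X)$ is Borel, so Fubini's theorem shows that
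\[
Y_k'\coloneqq\{x\in Y_k\mid(x,\iota_k(p(x),t))\in\RR_H\text{ for almost all }t\}
\]
is a conull Borel subset of $Y_k$. Two points of $Y_k'$ with the same image under $p$ are $\RR_H$-related to a common point, so they are $\RR_H$-related.

Let $Y=\bigsqcup_kY_k'$, and put $q(x)=(p(x),k)$ for $x\in Y_k'$. The map $q$ is diffuse, and each of its fibres lies in a single $G$-orbit and in a single $H$-orbit. It remains to show that the Borel set
\[
E\coloneqq(\RR_G\setminus\RR_H)\cap(Y\times Y)
\]
is marginally null. Suppose that it is not, and let $\phi$ be given by Proposition~\ref{prop: matching} for $E$ and $q$. By the property of the fibres of $q$, we have $(x,\phi(x))\in\RR_G\setminus\RR_H$ for all $x\in\dom\phi$. In particular $\phi$ has no fixed point, so we can restrict it to a non-null set which is disjoint from its image. The associated involution lies in $\FG$ but not in $\FH$, a contradiction.
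\end{proof}

We conclude in the same way as \cite{CLM} and \cite{Hoa}. A subgroup of $\Aut(X,\lambda)$ is \textbf{ergodic} if every Borel set which is invariant modulo null sets under each of its elements is null or conull. It has \textbf{many involutions} if every non-null Borel set contains the support of one of its non-trivial involutions. Ergodic full groups have many involutions (\cite[Prop.~3.10]{CLM}, \cite[Prop.~5.19]{Hoa}).

\begin{thm}[{Fremlin \cite[384D]{Fre}}]\label{thm: Fremlin}
Every isomorphism between two subgroups of $\Aut(X,\lambda)$ with many involutions is of the form $T\mapsto STS\inv$, for some $S\in\Aut(X,[\lambda])$.
\end{thm}

\begin{thm}\label{thm: OE}
Consider measure-preserving Borel actions of two Polish groups $G$ and $H$ on $(X,\lambda)$. Assume that $\lambda$ is orbitally locally finite for both, and that $\FG$ and $\FH$ are ergodic. Then every group isomorphism $\FG\to\FH$ is the conjugation by an orbit equivalence between $\RR_G$ and $\RR_H$.
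\end{thm}

\begin{proof}
By Theorem~\ref{thm: Fremlin}, the isomorphism is the conjugation by a non-singular Borel bijection $S$ of $X$. The $\sigma$-finite measure $(S\inv)_*\lambda$ is equivalent to $\lambda$ and is $\FG$-invariant. Its density is then $\FG$-invariant, hence constant by ergodicity. In particular $S$ normalises $\Aut(X,\lambda)$.

Consider the $H$-action $(h,x)\mapsto S\inv(h\cdot Sx)$. It preserves $\lambda$, the measure $\lambda$ is orbitally locally finite for it, and its orbit full group is $S\inv\FH S=\FG$. Applying Proposition~\ref{prop: inclusion} in both directions, we get a conull Borel set $X_1$ such that for all $x,y\in X_1$,
\[
(x,y)\in\RR_G\iff(Sx,Sy)\in\RR_H.
\]
The restriction of $S$ to $\bigcap_{n\in\Z}S^nX_1$ is an orbit equivalence.
\end{proof}

\section{Groups of staircases}

Both of our examples come from one construction. Let $\Omega$ be a locally compact Polish space with an atomless $\sigma$-finite measure $m$. Let $H$ be an abelian Polish group and let $\Lambda$ be a countable subgroup. The \textbf{group of staircases} is
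\[
\St(\Omega,H,\Lambda)\coloneqq\{f\in C(\Omega,H)\mid f(t)\in\Lambda\text{ for $m$-almost all }t\}.
\]
Give $C(\Omega,H)$ the compact-open topology, and give $\Lambda$ the \emph{discrete} topology. The map $f\mapsto(f,f)$ identifies $\St(\Omega,H,\Lambda)$ with the subgroup of $C(\Omega,H)\times\Lzero(\Omega,m,\Lambda)$ formed by the pairs of functions that agree almost everywhere. This subgroup is closed, since convergence in measure implies convergence almost everywhere along a subsequence. In this way $\St(\Omega,H,\Lambda)$ becomes a Polish group. It acts continuously on $\Omega\times H$ by
\[
f\cdot(t,h)=(t,h+f(t)).
\]
For each coset $C$ of $\Lambda$, with counting measure $c_C$, this action preserves $m\otimes c_C$. Indeed, for a given $f$ and almost every $t$, the translation by $f(t)$ permutes $C$.

\subsection{A full group which does not remember the orbits}

Let $\mathrm{BS}$ be the discrete group of affine maps $a:t\mapsto2^{n(a)}t+b$, with $n(a)\in\Z$ and $b\in\Z[1/2]$. It acts on $\R^2$ by
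\[
a\cdot(t,s)=(a(t),\,s+n(a)\sqrt2).
\]
The group $\St(\R,\R,\Q)$, defined with $m=\Leb$, also acts on $\R^2$. We have $afa\inv=f\circ a\inv$, and $f\mapsto f\circ a\inv$ is a continuous automorphism of $\St(\R,\R,\Q)$. We obtain a continuous action on $\R^2$ of the Polish group
\[
G\coloneqq\St(\R,\R,\Q)\rtimes\mathrm{BS}.
\]
Let $\Delta\cong\Q\times\mathrm{BS}$ be the countable subgroup generated by $\mathrm{BS}$ and the constant staircases. Endow $\R^2$ with the infinite atomless $\sigma$-finite measure
\[
\lambda\coloneqq\sum_{n\in\Z}2^{-n}\,\Leb\otimes c_{\Q+n\sqrt2}.
\]

\begin{thm}\label{thm: counterexample}
The actions of $G$ and $\Delta$ on $(\R^2,\lambda)$ are measure-preserving and ergodic, and $\FG=[\RR_\Delta]$. They are not orbit equivalent. The $G$-action has no continuous Polish model.
\end{thm}

\begin{proof}
Staircases preserve each term of the sum defining $\lambda$. An element $a\in\mathrm{BS}$ multiplies horizontal lengths by $2^{n(a)}$, and sends a line of weight $2^{-n}$ to a line of weight $2^{-n-n(a)}$. So $G$ preserves $\lambda$. The group $\Delta$ permutes transitively the countably many lines which carry $\lambda$, and the dyadic translations act ergodically on each line. Hence $\Delta$, and therefore $G$, acts ergodically.

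Let $\theta(t,s)=(t,s+\sqrt2)$. Then $\lambda(\theta A)=\lambda(A)/2$ for every Borel set $A$. Take $T\in\FG$. For almost every $x$, both $x$ and $Tx$ lie in $\R\times(\Q+\Z\sqrt2)$, and their first coordinates are in the same $\mathrm{BS}$-orbit. So $Tx=\theta^k\gamma x$ for some $k\in\Z$ and $\gamma\in\Delta$. Since $T$ preserves $\lambda$, the set where $T=\theta^k\gamma$ is null whenever $k\neq0$. Thus $T\in[\RR_\Delta]$, and the two full groups are equal.

Extend the Cantor function $\kappa$ to $\R$ by $\kappa(t+1)=\kappa(t)+1$. It is continuous and surjective, and takes dyadic values almost everywhere. For any $t\in\R$, some translate $\kappa(\cdot-u)$ is therefore a staircase with value $\sqrt2$ at $t$. Hence $\theta x\in Gx$ for every $x\in\R^2$.

Suppose that $S$ is an orbit equivalence between $\RR_G$ and $\RR_\Delta$. Then $S\theta S\inv$ moves almost every point within its $\Delta$-orbit. As $\Delta$ is countable, $S\theta S\inv$ preserves $\lambda$. This is absurd, since it halves measures. Finally, if the $G$-action had a continuous Polish model, Propositions~\ref{prop: models} and~\ref{prop: inclusion} would show that the identity is an orbit equivalence.
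\end{proof}

\begin{rem}
The obstruction to continuous Polish models found in \cite{HLM} is that the sets $V\cdot x$ may all have infinite measure. The obstruction here is different, since every $G$-orbit is null.
\end{rem}

\subsection{A measure-preserving action of a L\'evy group}

A Polish group with a compatible right-invariant metric $d$ is a \textbf{L\'evy group} if it has an increasing sequence $(K_k)$ of compact subgroups with dense union whose Haar probability measures $\mathbb P_k$ concentrate. This means that for every $\varepsilon>0$ and all Borel sets $A_k\subseteq K_k$ with $\mathbb P_k(A_k)\geqslant1/2$, we have $\mathbb P_k(\{d(\cdot,A_k)>\varepsilon\})\to0$.

We use the classical concentration inequality for products \cite[Prop.~2.1.1]{Tal}. Let $Y$ be a finite set, and endow $Y^N$ with the uniform probability $\mathbb P$ and the normalised Hamming metric $d_{\mathrm{Ham}}$. For every non-empty $A\subseteq Y^N$ and every $\eta>0$,
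\begin{equation}\label{eq: concentration}\tag{$\star$}
\mathbb P(\{d_{\mathrm{Ham}}(\cdot,A)>\eta\})\leqslant\frac{\exp(-\eta^2N)}{\mathbb P(A)}.
\end{equation}

Let $\Omega=\{0,1\}^\N$, with the fair coin measure $m$. Let $H=\Lzero(\Omega,m,\Z/2\Z)$, with the norm $\|h\|=m(\{h\neq0\})$. Denote by $\Lambda_n\leqslant H$ the finite group of functions of the first $n$ coordinates, and put $\Lambda=\bigcup_n\Lambda_n$. The topology of $\St(\Omega,H,\Lambda)$ is induced by the invariant metric
\[
d(f,f')=\max\Big(\sup_{t\in\Omega}\|f(t)-f'(t)\|,\ m(\{f\neq f'\})\Big).
\]
For $k\geqslant1$, let $K_k$ be the finite group of maps $\Omega\to\Lambda_{4k}$ that depend only on the first $k$ coordinates. These groups increase with $k$. Let $L$ be the closure of their union in $\St(\Omega,H,\Lambda)$.

\begin{thm}\label{thm: Levy}
The abelian Polish group $L$ is a L\'evy group. Its continuous action on $\Omega\times H$ preserves the infinite atomless $\sigma$-finite measure $m\otimes c_\Lambda$, and has no global fixed point.
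\end{thm}

\begin{proof}
We have seen that the measure is invariant. The group $L$ contains non-zero constant maps, and these move every point. It remains to prove that the groups $K_k$ concentrate.

Fix $k$, and put $M=2^k$ and $\varepsilon=1/k$. We view $K_k=(\Lambda_{4k})^M$ as the set of arrays with $M$ rows of $M^4$ bits each. Two arrays are at $d$-distance at most $\varepsilon$ if they differ in at most $\varepsilon M$ rows, and in at most $\varepsilon M^4$ bits in each row. Let $A\subseteq K_k$ satisfy $\mathbb P_k(A)\geqslant1/2$.

For a non-empty set $I$ of rows, an \emph{$I$-fibre} is a set of arrays obtained by prescribing all the rows outside $I$. Call a fibre \emph{light} if $A$ has relative density less than $4^{-M}$ in it. Let $A'$ be the set of points of $A$ that lie in no light fibre. For each $I$ the $I$-fibres partition $K_k$, so $\mathbb P_k(A\setminus A')\leqslant2^M4^{-M}\leqslant1/4$. Hence $\mathbb P_k(A')\geqslant1/4$.

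Let $B$ be the set of arrays that differ from some element of $A'$ in at most $\varepsilon M$ rows. Inequality \eqref{eq: concentration}, with $Y=\Lambda_{4k}$ and $N=M$, gives
\[
\mathbb P_k(K_k\setminus B)\leqslant4\exp(-\varepsilon^2M).
\]
Note that $\varepsilon M\geqslant1$. So every element of $B$ shares an $I$-fibre with a point of $A'$, for some $I$ with $1\leqslant|I|\leqslant\varepsilon M$, and this fibre is not light.

Now fix such a set $I$, and an $I$-fibre which is not light. The fibre is a cube $\{0,1\}^N$ with $N=|I|M^4$. Two of its points at normalised Hamming distance at most $\varepsilon/M$ differ in at most $\varepsilon M^4$ bits, all in rows of $I$. They are thus at $d$-distance at most $\varepsilon$. By \eqref{eq: concentration} with $\eta=\varepsilon/M$, the proportion of points of the fibre at $d$-distance more than $\varepsilon$ from $A$ is at most $4^M\exp(-\varepsilon^2M^2)$.

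Summing over these fibres, and over the at most $2^M$ sets $I$, we obtain
\[
\mathbb P_k(\{d(\cdot,A)>1/k\})\leqslant4\exp(-M/k^2)+8^M\exp(-M^2/k^2).
\]
The right-hand side does not depend on $A$, and it tends to $0$ as $k\to\infty$ because $M=2^k$.
\end{proof}

\begin{rem}
This action is not ergodic, since it fixes the first coordinate. It has no continuous Polish model, because measure-preserving actions of L\'evy groups with such a model fix almost every point (\cite{ARR}, \cite{HLM}). By Theorem~\ref{thmi: B}, the topology $\tau_m^o$ is not a group topology on $[\RR_L]$, whereas $\tau_w^o$ is a Polish one by Theorem~\ref{thmi: A}.
\end{rem}

\end{document}
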